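\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand\SpinC{\mathrm{Spin}^c}
\newcommand\HFa{\widehat{HF}}
\newcommand\Fa{\widehat{F}}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\spinct}{\mathfrak t}
\newcommand\ons{Ozsv{\'a}th and Szab{\'o}}
\newcommand\os{Ozsv{\'a}th-Szab{\'o}}

\title{The slice-Bennequin inequality via zero surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Raoux showed that a contact 3-manifold $Y$ with non-zero \os\ invariant obeys a slice-Bennequin inequality for surfaces in $Y\times[0,1]$. We give a short proof which makes no use of knot Floer homology. After a local modification of the boundary link, Legendrian surgery along it is surgery with the Seifert framing, and the bound reduces to the adjunction inequality in a closed 3-manifold. Knots, links and disconnected surfaces are handled by the same argument, with no restriction on the homology of $Y$.
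\end{abstract}

\maketitle

\section{Introduction}

A contact structure on a 3-manifold is {\em overtwisted} if some Legendrian unknot has Thurston-Bennequin number zero, and {\em tight} if none does. This definition involves only disks, but it constrains surfaces of every genus:

\vskip0.1in
\noindent{\bf Eliashberg-Bennequin inequality} \cite{Bennequin,Eliashberg}. {\em If $(Y,\xi)$ is tight, and $\Sigma\subset Y$ is an embedded surface with Legendrian boundary and no sphere components, then}
\begin{equation}\label{eq:main}
tb_\xi(\partial\Sigma)+|rot_{[\Sigma]}(\partial\Sigma)|\le -\chi(\Sigma).
\end{equation}
\vskip0.05in

\noindent Our 3-manifolds are closed, connected and oriented, and our contact structures are positive and oriented. Surfaces are smooth, compact and oriented, and may be disconnected. The exclusion of spheres is often left implicit. It is needed in every statement of this kind, since adding a small sphere to $\Sigma$ lowers the right side of \eqref{eq:main} and does not change the left.

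For the standard contact 3-sphere, Rudolph \cite{Rudolph} deduced from work of Kronheimer and Mrowka \cite{KM} that \eqref{eq:main} persists for surfaces in the 4-ball. Krushkal has recently found a cut-and-paste proof for knots in $S^3$, based on planar diagrams \cite{Krushkal}. Hedden and Raoux have proposed that the same strengthening holds in every tight manifold:

\begin{conjecture}[{\bf Hedden-Raoux} \cite{HR}]\label{conj}
If $(Y,\xi)$ is tight, then \eqref{eq:main} holds for all embedded surfaces $\Sigma\subset Y\times[0,1]$ without sphere components whose boundary is a Legendrian link in $Y\times\{1\}$.
\end{conjecture}

Their main theorem confirms this whenever tightness is certified by the \os\ contact invariant $c(\xi)\in\HFa(-Y)$ of \cite{Contact}. As in \cite{HR}, coefficients are taken in $\Z/2\Z$.

\begin{thm}[{\cite[Theorem 1]{HR}}]\label{sB}
Let $(Y,\xi)$ be a contact 3-manifold with $c(\xi)\neq0$. Let $\Sigma\subset Y\times[0,1]$ be an embedded surface without sphere components whose boundary is a Legendrian link in $Y\times\{1\}$. Then
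\[ tb_\xi(\partial\Sigma)+|rot_{[\Sigma]}(\partial\Sigma)|\le -\chi(\Sigma).\]
\end{thm}

The proof in \cite{HR} passes through knot Floer homology. It joins Hedden's Bennequin bound for the invariant $\tau_\xi$ \cite{Hedden} to the relative adjunction inequality of \cite{HRadj} by means of a duality between $\tau$ invariants. For links it also needs knotification, the K\"unneth formula, and a computation of the contact class under 1-handle maps. Alfieri and Cavallo likewise use $\tau$ invariants to treat Stein fillings of rational homology spheres \cite{AC}.

The aim of this note is to prove Theorem \ref{sB} with none of these tools. We will see that it follows, by an argument involving no Floer theory, from a bound for closed surfaces:

\begin{thm}\label{closed}
Suppose $c(\xi)\ne0$. Let $(Y',\xi')$ be the result of Legendrian surgery on a (possibly empty) link in $(Y,\xi)$, and let $W$ be the trace of the surgery. If a closed embedded surface $Z\subset\mathrm{int}(W)$ without sphere components is homologous in $W$ to a class $A\in H_2(Y')$, then
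\[ |\langle e(\xi'),A\rangle|\le-\chi(Z).\]
\end{thm}

\noindent Theorem \ref{closed}, in turn, uses three basic properties of $\HFa$: the composition law, the adjunction inequality for 3-manifolds, and the naturality of $c(\xi)$ under Legendrian surgery.

The outline of the argument has a long history. Capping a slice surface with the core of a Stein handle goes back to Akbulut and Matveyev \cite{AM} and Lisca and Mati\'c \cite{LM}. Raising the framing by trefoil summands is a device of Mrowka and Rollin \cite{MR}. Factoring a cobordism map through the boundary of a neighborhood of a surface is how \ons\ prove their 4-dimensional adjunction inequality \cite[Section 10.2]{Four}.

The closest precedent is work of Wu \cite{Wu}, who combined these ideas to obtain a slice-Bennequin inequality for knots, in 4-manifolds with connected boundary whose map on $HF^+$ does not kill the contact class. Gospodinov \cite{Gospodinov} treats several boundary components, and for $\HFa$ he appeals to an early form of the relative adjunction inequality. Wu's argument follows a single $\SpinC$ structure through the cobordism. For this it uses Ghiggini's refinement of naturality \cite{Ghiggini}, the blow-up formula, and twisted coefficients. One should also compare \cite[Proposition 2.1]{LS}, where Lisca and Stipsicz isolate a single $\SpinC$ structure for $\HFa$ using blow-ups and conjugation symmetry, in the case of one 2-handle attached to a rational homology sphere.

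What we add is the observation that no $\SpinC$ structure has to be identified or isolated, provided every handle is attached with exactly the Seifert framing. The capped surface is then homologous into the boundary. Its components automatically have trivial normal bundles, and all $\SpinC$ structures which can act non-trivially on the contact class have the same Chern number on it. Refined naturality, blow-ups and twisted coefficients all become unnecessary, and neither links nor manifolds with $b_1>0$ require separate treatment.

Hedden and Raoux deduce from Theorem \ref{sB} that a page of an open book with non-zero contact invariant has the largest Euler characteristic in its relative homology class in $Y\times[0,1]$. That deduction is elementary, so their analogue of the Milnor conjecture \cite[Theorem 2]{HR} is also freed from knot Floer homology.

\section{Proof of Theorems}

We first state the facts we need from Heegaard Floer theory, and prove Theorem \ref{closed} by cutting $W$ along a 3-manifold which contains a copy of $Z$. We then recall the classical invariants of a Legendrian link and deduce Theorem \ref{sB}.

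The group $\HFa(Y)$ is a direct sum of groups $\HFa(Y,\spinc)$ indexed by $\SpinC$ structures. A connected cobordism $W$ from $Y_0$ to $Y_1$, together with $\spinct\in\SpinC(W)$, induces a map
\[\Fa_{W,\spinct}:\HFa(Y_0,\spinct|_{Y_0})\to\HFa(Y_1,\spinct|_{Y_1}),\]
which we extend by zero to the other summands. It is non-zero for only finitely many $\spinct$; see \cite{Four} and \cite[Section 2]{LS}. The class $c(\xi)$ lies in the summand $\HFa(-Y,\spinc_\xi)$, where $\spinc_\xi$ is the $\SpinC$ structure of the plane field, whose first Chern class is the Euler class $e(\xi)$ \cite{Contact}.

\vskip0.1in
\noindent{\bf Composition law} \cite[Theorem 3.4]{Four}. {\em Suppose a connected 3-manifold $M$ divides $W$ into cobordisms $W_1$ from $Y_0$ to $M$ and $W_2$ from $M$ to $Y_1$. If $\spinct_i\in\SpinC(W_i)$ agree on $M$, then}
\[\Fa_{W_2,\spinct_2}\circ\Fa_{W_1,\spinct_1}=\sum_{\{\spinct\,:\ \spinct|_{W_1}=\spinct_1,\ \spinct|_{W_2}=\spinct_2\}}\Fa_{W,\spinct}.\]

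\noindent{\bf Adjunction inequality} \cite[Theorem 7.1]{Properties}. {\em If $\HFa(M,\spinc)\neq0$, then every closed connected embedded surface $G\subset M$ of positive genus satisfies}
\[|\langle c_1(\spinc),[G]\rangle|\le-\chi(G).\]

\noindent{\bf Naturality} \cite{Contact}, \cite[Theorem 2.2]{LS}. {\em Let $W$ be the trace of a Legendrian surgery which takes $(Y,\xi)$ to $(Y',\xi')$, regarded as a cobordism from $-Y'$ to $-Y$. Then}
\begin{equation}\label{eq:nat}
\sum_{\spinct\in\SpinC(W)}\Fa_{W,\spinct}(c(\xi'))=c(\xi).
\end{equation}
\vskip0.05in

The adjunction inequality is stated in \cite{Properties} for $HF^+$. The form above follows because $\HFa(M,\spinc)$ vanishes whenever $HF^+(M,\spinc)$ does, by the exact sequence relating them. Naturality is stated in \cite{LS} in terms of the inverse operation, contact $(+1)$-surgery, and for one knot at a time. The composition law extends it to links.

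\begin{proof}[{\bf Proof of Theorem \ref{closed}}]
Let $Z_1,\dots,Z_k$ be the components of $Z$. They are disjoint from one another and from $Y'$, so
\[ [Z_j]\cdot[Z_j]=[Z_j]\cdot[Z]=[Z_j]\cdot A=0.\]
Hence $Z_j$ has a tubular neighborhood $Z_j\times D^2$. Join the surfaces $Z_j$ to the boundary component $Y$ by $k$ disjoint arcs whose interiors miss $Z$. Let $W_2$ be a thin regular neighborhood of the union of $Y$, $Z$ and the arcs, and let $W_1$ be the closure of its complement. Both pieces are connected, and they meet along
\[ M\cong -Y\,\#\,(Z_1\times S^1)\,\#\cdots\#\,(Z_k\times S^1).\]
Thus $W_1$ is a cobordism from $-Y'$ to $M$, and $W_2$ is a cobordism from $M$ to $-Y$.\footnote{Cobordism maps depend on a path joining the basepoints of the two ends \cite{Zemke}. On $W$ this path is $\{p\}\times[0,1]$, with $p\in Y$ away from the surgery. By general position we may assume that $Z$ and the arcs miss it. It then crosses $M$ once, and so restricts to paths for $W_1$ and $W_2$.} Note that $M$ contains a parallel copy $Z_j\times\{pt\}$ of each $Z_j$.

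Now group the terms of \eqref{eq:nat} according to the restrictions of $\spinct$ to $W_1$ and $W_2$. Since $c(\xi)\neq0$, some group has non-zero sum. If $\spinct\in\SpinC(W)$ is any member of that group, the composition law says that
\[\Fa_{W_2,\spinct|_{W_2}}\circ\Fa_{W_1,\spinct|_{W_1}}(c(\xi'))\neq0.\]
This forces both $\spinct|_{Y'}=\spinc_{\xi'}$ and $\HFa(M,\spinct|_M)\ne0$. The first fact gives the equality below, and the second allows us to apply the adjunction inequality to the copies of the $Z_j$ in $M$:
\[|\langle e(\xi'),A\rangle|=|\langle c_1(\spinct),[Z]\rangle|\le\sum_{j}|\langle c_1(\spinct),[Z_j]\rangle|\le-\chi(Z).\qedhere\]
\end{proof}

Before turning to Theorem \ref{sB}, we recall the meaning of its terms. Write $L=L_1\cup\dots\cup L_n$ for the oriented link $\partial\Sigma$, and identify $Y$ with $Y\times\{1\}$. The class
\[[\Sigma]\in H_2(Y\times[0,1],L)\cong H_2(Y,L)\]
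is represented by an embedded surface $S\subset Y$ with $\partial S=L$, possibly disconnected. (On the exterior of $L$, take a regular fiber of a suitable circle-valued map representing the dual class.) Let $t_i\in\Z$ be the contact framing of $L_i$, measured relative to the framing given by $S$. Then
\[ tb_\xi(L)=t_1+\dots+t_n,\]
which is the linking number of $L$ with its contact push-off. The rotation number $rot_{[\Sigma]}(L)$ is the Euler number of $\xi|_S$ relative to the tangent vector field of $L$.

\begin{proof}[{\bf Proof of Theorem \ref{sB}}]
We may assume that $\Sigma$ is a product near $L$ and that its interior lies in $Y\times(0,1)$. Reversing the orientation of $\Sigma$ preserves $tb$ and changes the sign of $rot$, so it is enough to prove
\begin{equation}\label{eq:goal}
tb_\xi(L)+rot_{[\Sigma]}(L)+\chi(\Sigma)\le0.
\end{equation}

We first adjust the framings, using two moves supported in a small Darboux ball about a point of $L_i$. The first move is connected sum with the Legendrian right-handed trefoil having $tb=1$ and $rot=0$. It replaces $S$ and $\Sigma$ by their boundary connected sums with a genus one Seifert surface for the trefoil, pushed into $Y\times(0,1)$ in the case of $\Sigma$. The second move is positive stabilization, which changes $L$, $S$ and $\Sigma$ only by a smooth isotopy. After either move $S$ and $\Sigma$ are still homologous relative to their boundary, and $t_j$ is unchanged for $j\neq i$. The remaining quantities change by the usual amounts, which can be read from the front in the ball (cf.\ \cite[Lemma 3.3]{EH}):
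\[
\begin{array}{l|ccc}
 & \ t_i\ & \ rot_{[\Sigma]}(L)\ & \ \chi(\Sigma)\ \\ \hline
\text{trefoil summand} & +2 & 0 & -2\\
\text{positive stabilization} & -1 & +1 & 0
\end{array}
\]
Neither move affects the left side of \eqref{eq:goal}. Add trefoils to each $L_i$, at least one, until $t_i\geq1$, and then stabilize until $t_i=1$. We may therefore assume that $t_i=1$ for all $i$, and that every component of $\Sigma$ has positive genus.

Next, view $Y\times[0,1]$ as part of the symplectization, and attach a Weinstein 2-handle \cite{Weinstein} along each $L_i$. The result is the trace $W$ of a Legendrian surgery, with new boundary $(Y',\xi')$. Let $D$ be the union of the $n$ core disks, and let $Z=\Sigma\cup D$. This is a closed surface in the interior of $W$ with no sphere components, and
\begin{equation}\label{eq:chi}
\chi(Z)=\chi(\Sigma)+n=\chi(\Sigma)+tb_\xi(L).
\end{equation}
The handle along $L_i$ has framing $t_i-1=0$ relative to $S$. So the part of $S$ outside the attaching regions is capped off in $Y'$ by parallel copies of the cores. Let $A\in H_2(Y')$ be the class of this closed surface. Sliding the caps onto the cores shows that, in $H_2(W)$,
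\[A=[S\cup D]=[\Sigma\cup D]=[Z].\]

It remains to evaluate $e(\xi')$ on $A$. The computation is standard \cite[Proposition 2.3]{Gompf}, and we include it for completeness. Let $V$ be the Liouville field of $W$, and choose a compatible almost complex structure preserving $\xi$ along $Y\times\{1\}$ and $\xi'$ along $Y'$. The map $v\mapsto V\wedge v$ identifies each of these two plane fields with the restriction of the line bundle $\Lambda^2_\C TW$. The cores are Lagrangian, so a real basis of a tangent plane to $D$ is a complex basis of $TW$. An orientation of $D$ therefore determines a nowhere zero section of $\Lambda^2_\C TW$ over $D$. Along $L$ the cores are tangent to $V$, so there the section corresponds, up to a real scalar, to the tangent vector field of $L$. The obstruction to extending it over $S$ is by definition the rotation number. Hence
\begin{equation}\label{eq:rot}
\langle e(\xi'),A\rangle=\langle c_1(W),[S\cup D]\rangle=rot_{[\Sigma]}(L).
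\end{equation}

Applying Theorem \ref{closed} to $Z$ and $A$, we obtain
\[ rot_{[\Sigma]}(L)\underset{\eqref{eq:rot}}{=}\langle e(\xi'),A\rangle\le-\chi(Z)\underset{\eqref{eq:chi}}{=}-\chi(\Sigma)-tb_\xi(L),\]
which is \eqref{eq:goal}.
\end{proof}

\begin{remark}
The hypothesis $c(\xi)\neq0$ entered the last proof only through Theorem \ref{closed}. Conjecture \ref{conj} would therefore follow if that theorem held for all tight $\xi$, which we do not know. It does hold in that generality when $Z$ is isotopic to a surface in $Y'$, because $\xi'$ is tight by Wand's theorem \cite{Wand}, and so obeys Eliashberg's bound on the Euler class \cite{Eliashberg}.
\end{remark}

\end{document}
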